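\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\bf \LARGE Excluding a Light Gluino of Any Lifetime\\[4pt] with Multi-TeV Dijets}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:}
Gluinos lighter than about 100 GeV are excluded at 95\% confidence level, however they hadronize or decay and however long they live. The accepted limit of this generality has been 51 GeV. A gluino loop enhances quark-quark scattering, leaves quark-gluon scattering unchanged and suppresses gluon-gluon scattering, while real gluinos can only add events. This gives a lower bound on the dijet cross section that depends on no gluino property except the mass. The bound is compared with a published NNLO fit of $\alpha_s$ to LHC dijets and with the lattice value of $\alpha_s$. The mass limit relies on an analytic estimate of how that fit would respond to a gluino, whose uncertainty is included, and on the quoted accuracy of the parton distributions.

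\section{Introduction}

In 1994 Farrar\cite{farrar} showed that most gluino searches lose their force once the lifetime is treated as a free parameter. The only masses ruled out for every lifetime were $1.5$--$3.5$ GeV, from radiative $\Upsilon$ decay\cite{cusb}. I follow that paper in calling a limit {\it absolute} if it needs no assumption about what becomes of the gluino after it is made.

LEP raised the absolute limit to 6.3 GeV\cite{aleph,janot} and then, through the thrust analysis of Kaplan and Schwartz\cite{ks}, to 51 GeV. LHC searches reach 1--2 TeV, but each requires a particular signature, and they have left gaps directly above 51 GeV\cite{em}. Larger limits have been inferred from the running of $\alpha_s$ in multijet ratios\cite{becc,ln,ls}. I show in section \ref{limits} that these are not absolute.

Here I extend the absolute exclusion to about 100 GeV. The method is to discard every event containing a real gluino and to look where the remaining events by themselves exceed the standard model rate. This happens for dijet masses of several TeV, where quark-quark scattering dominates.

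Using jet cross sections to probe virtual colored particles is an old idea. It was studied for the Tevatron in refs.~\cite{bbp,kw,er,bgm}, and for the LHC in terms of a modified gluon propagator in ref.~\cite{alioli}. The closest work is that of Ellis and Ross\cite{er}, who computed sparticle loops for the parton subprocesses and stressed that changing the running coupling does not reproduce them. The loop amplitudes used below are thus known. What is new is their use, with the positivity of real production, to obtain an absolute limit.

Throughout, the gluino is a Majorana color octet of mass $m$ and width $\Gamma\ll m$. Other new particles are assumed to have no appreciable effect on jet production. I apply the argument for $m\gtrsim10$ GeV, since lighter gluinos are covered by LEP\cite{aleph,janot,ks}.

\section{Gluino Loops in Parton Scattering}
\label{loops}

I work in the decoupling scheme\cite{cwz}. The coupling $\alpha_s$ and the parton distributions are those of ordinary five-flavor QCD, and the gluino appears only in the hard cross section. The cross section in any dijet bin is then
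\begin{equation}
\sigma=\sigma_{\rm QCD}+\sigma_{\rm loop}+\sigma_{\rm real},\qquad \sigma_{\rm real}\ge0 .
\label{split}
\end{equation}
Here $\sigma_{\rm loop}$ is the effect of closed gluino loops on events without gluinos. The term $\sigma_{\rm real}$ is the rate for events with gluinos, weighted by the probability that they fall in the bin. Interference between gluino decay products and ordinary partons is suppressed by $\Gamma/m$. Lifetime, decay modes and $R$-hadron properties therefore enter only through $\sigma_{\rm real}$. It remains to find $\sigma_{\rm loop}$ at order $\alpha_s^3$.

Let $s$ be the squared dijet mass, $y^*$ half the rapidity separation of the jets, and $\chi=e^{2y^*}$. The smaller momentum transfer is $|t|=s/(1+\chi)$. We will need only the region $|t|\gg m^2$.

{\it Four quarks.} The gluino can enter only in the propagator of the exchanged gluon. It multiplies the $t$-channel amplitude by $1+\Delta(t)$, where
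\begin{equation}
\Delta(t)=\frac{3\alpha_s}{\pi}\int_0^1 dz\,z(1-z)\ln\left[1+z(1-z)\frac{|t|}{m^2}\right].
\end{equation}
This is the QED vacuum polarization with $\alpha\to\frac32\alpha_s$. Dropping the 1 inside the logarithm gives
\begin{equation}
\Delta(t)\ge\frac{\alpha_s}{2\pi}\,\ell,\qquad \ell\equiv\ln\frac{|t|}{m^2}-\frac53 .
\end{equation}
The $u$- and $s$-channel logarithms are larger. The four-quark cross section thus rises by at least the fraction $\alpha_s\ell/\pi$.\footnote{The destructive interference for identical quarks makes a small exception. There $|{\cal M}|^2\propto A_t+A_u-I$, with $A_t=(1+\chi)^2+\chi^2$, $A_u=[(1+\chi)^2+1]/\chi^2$ and $I=2(1+\chi)^2/3\chi$. This shifts $\ell$ by $(2A_u-I)\ln\chi/[2(A_t+A_u-I)]$. The most negative value of the shift is $-0.03$, near $\chi=8$, and I neglect it.}

{\it Two quarks and two gluons.} Here the correction vanishes for every $m$. There are two kinds of diagram. The first has the loop on an external gluon and supplies a factor $Z_3$ to the amplitude. This just converts the bare coupling $g_0^2$ to the five-flavor coupling $g^2=Z_3g_0^2$.

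In the second kind, both gluons and the loop join the quark line through a single virtual gluon. The quark current then multiplies a four-vector built from the gluon momenta $k_1,k_2$ and linear in each of the polarizations $\epsilon_1,\epsilon_2$. With massless quarks the tree amplitude is nonzero only if the gluons, both taken as incoming, have opposite helicities. For these we can choose
\[
\epsilon_1=\epsilon_2=\epsilon,\qquad \epsilon^2=\epsilon\cdot k_1=\epsilon\cdot k_2=0 .
\]
Every such four-vector is then zero. Equivalently, two gluons with $J_z=\pm2$ cannot couple to a vector current. Hence these diagrams do not interfere with the tree amplitude.

{\it Four gluons.} For $m^2\ll|t|$ the amputated diagrams approach their massless values. The mass survives only in
\[
Z_3=1-\frac{\alpha_s}{2\pi}\left(\frac1\varepsilon+\ln\frac{\mu^2}{m^2}\right),
\]
as explained in ref.~\cite{mm}. The amplitude carries $g_0^2Z_3^2=g^2Z_3$. We may therefore use the massless fermion-loop amplitudes\cite{bk} with $1/\varepsilon+\ln\mu^2$ replaced by $\ln m^2$.

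Consider a color ordering whose adjacent pairs have invariants $a$ and $b$. The loop multiplies its tree amplitude by $1+(3\alpha_s/4\pi)V$. If the two negative helicities are adjacent and have invariant $a$,
\begin{equation}
V=\frac23\ln\frac{m^2}{-b}+\frac{10}{9}.
\end{equation}
If the helicities alternate,
\begin{align}
V={}&\frac13\ln\frac{m^2}{-a}+\frac13\ln\frac{m^2}{-b}+\frac{10}{9}
+\left(\frac13-X\right)\frac{a-b}{a+b}\,L\nonumber\\
&+\left(\frac X2-X^2\right)(L^2+\pi^2)+X ,
\end{align}
with $X=ab/(a+b)^2$ and $L=\ln(-a)-\ln(-b)$. In the color and helicity sum each term has weight $h^4/(ab)^2$, where $h$ is the invariant of the negative-helicity pair. Averaging ${\rm Re}\,V$ with these weights gives the fractional change
\begin{equation}
-\frac{\alpha_s}{\pi}\,[\ell+\rho(\chi)],\qquad
\rho=-0.76,\ -0.35,\ -0.15,\ 0\quad{\rm at}\quad\chi=1,\ 3,\ 9,\ \infty .
\end{equation}
I drop $\rho$, which works in our favor. I also drop corrections of order $m^2/|t|$ times logarithms, since this subprocess will be only about 4\% of the rate.

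Now let $f_{qq}$ and $f_{gg}$ be the fractions of the cross section due to the four-quark and four-gluon subprocesses. Inserting the three results in eqn.~(\ref{split}) gives, to first order in $\alpha_s$ and up to the small terms just named,
\begin{equation}
\boxed{\ \frac{\sigma-\sigma_{\rm QCD}}{\sigma_{\rm QCD}}\ \ge\ f\,\frac{\alpha_s}{\pi}\left(\ln\frac{|t|}{m^2}-\frac53\right),\qquad f\equiv f_{qq}-f_{gg}.\ }
\label{bound}
\end{equation}
At low dijet mass $f$ is negative, and a gluino that escapes unseen can reduce the jet rate. Once $f>0$ an excess is unavoidable. The same formula holds for the top quark with an extra factor $\frac13$.

\section{Existing Experimental Limits}
\label{limits}

Gluinos that cross the detector inside charged $R$-hadrons are excluded up to about 2 TeV\cite{atlas}. Most prompt decays are excluded up to at least 1 TeV\cite{ekss}. Evans and McKeen\cite{em} identified two exceptions at low mass, both without missing energy. One is decay to three light quarks for $m=51$--$76$ GeV, and the other is decay to four or more partons for $m$ from 51 to about 300 GeV. CMS has since carried the three-quark search down to 70 GeV\cite{cmsscout}.

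The lower edge of both gaps is set by the thrust analysis\cite{ks}, in which the dependence on $m$ is modeled by interpolation. Near 51 GeV that model matters. At order $\alpha_s^2$, the only gluino loop in $e^+e^-\to q\bar qg$ sits on the external gluon and is absorbed in the five-flavor coupling. Away from the two-jet endpoint, the thrust distribution then changes only through real $q\bar q\tilde g\tilde g$ events, and on the $Z^0$ there are none if $m>m_Z/2$. An independent limit is therefore useful somewhat below 51 GeV as well. Global parton fits\cite{berger} also constrain masses of a few tens of GeV, but they count gluinos as jets.

Limits ranging from a few hundred GeV up to 2 TeV, depending on the color representation, have been drawn from the three-jet to two-jet ratio\cite{becc} and from transverse energy correlations\cite{ln,ls}. They are obtained by inserting a modified $\alpha_s(\mu)$ in the standard model prediction. Their robustness was questioned in ref.~\cite{em}, and ref.~\cite{ls} notes that they scale with the choice of $\mu$.

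The counting of section \ref{loops} shows that they also depend on the decay. A tree cross section with $n_q$ external quarks and antiquarks and $n_g$ external gluons is proportional to
\[
(g_0^2)^{\,n_q+n_g-2}\,Z_3^{\,n_g}=(g^2)^{\,n_q+n_g-2}\,Z_3^{\,2-n_q}.
\]
At a hard scale $Q\gg m$ its virtual gluino logarithm is therefore
\begin{equation}
\frac{\sigma_{\rm loop}}{\sigma_{\rm QCD}}\simeq(n_q-2)\,\frac{\alpha_s}{2\pi}\ln\frac{Q^2}{m^2}.
\label{count}
\end{equation}
This does not depend on $n_g$, so it cancels between any subprocess and the same subprocess with an extra gluon. The enhancement of gluon radiation that is attributed to slower running really comes from $g\to\tilde g\tilde g$. It is present only if the pair can be produced and is then recorded as a jet. Such analyses can constrain visible gluinos, but they do not give an absolute limit.

\section{Theoretical Comments: Response of the Dijet Fit}
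\label{response}

Ahmadova et al.\cite{dijet} fit NNLO predictions to ATLAS and CMS dijet cross sections with $y^*<2$. They use five flavors at all scales and omit the top quark. The PDF4LHC21 distributions\cite{pdf} are held fixed at 90 GeV and evolved from there. A separate value of $\alpha_Z\equiv\alpha_s(m_Z)$ is fitted in each interval of dijet mass. For the interval centered at 4.88 TeV their Table III gives
\begin{equation}
\hat\alpha_Z=0.1185\pm0.0031_{\rm fit,PDF}\pm0.0003_{\mu_0}\pm0.0034_{\rm scale}.
\label{data}
\end{equation}
This is the highest interval with useful precision, and so the one with the largest usable $f$.

As ref.~\cite{farrar} warns, a coupling extracted without gluinos must not be read as the coupling of the theory with gluinos. I use eqn.~(\ref{data}) only as a measure of the size of the cross section. If $n=\partial\ln\sigma/\partial\alpha_Z$, a fractional excess $\delta$ raises the fitted value by $\delta/n$. This step involves two assumptions.
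\begin{itemize}
\item The fit in this interval acts as an average over its rapidity bins with non-negative weights. This is exact for uncorrelated errors and only approximate for the correlated errors of ref.~\cite{dijet}.
\item The PDF4LHC21 uncertainty covers the true five-flavor distributions even if a gluino exists. I return to this in section \ref{evidence}.
\end{itemize}
Three numbers are now needed. Unlike eqn.~(\ref{bound}), they are estimates.

{\it Momentum transfer.} Eqn.~(\ref{bound}) is linear in $\ln|t|$, so define $\ln Q^2=\langle\ln|t|\rangle$. Equal weights in $0<y^*<2$ give $\langle\ln(1+\chi)\rangle=2.20$ and $Q=1.6$ TeV. Weighting by the number of events, which is nearly flat in $\chi$, gives 3.14 and $Q=1.0$ TeV. The largest possible value is 3.5 TeV. I take $Q=1.6$ TeV, with a factor of 1.6 as one standard deviation. At this scale $\alpha_s(Q)=0.0829$.

{\it Subprocess fractions.} At small angles the $qq$, $qg$ and $gg$ cross sections are in the ratio $1:\frac94:(\frac94)^2$. Let $\Sigma$ be the sum of the quark and antiquark densities and let $r=9g/4\Sigma$. Then
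\begin{equation}
f=\frac{1-r^2}{(1+r)^2}=\frac{1-r}{1+r}.
\end{equation}
The relevant momentum fraction is $x\approx4.88/13=0.375$. The benchmark distributions of ref.~\cite{lh}, at a scale of 100 GeV, have $x\Sigma\approx0.52$ and $r\approx0.34$ at $x=0.3$. At $x=0.5$ they have $x\Sigma\approx0.15$ and $r\approx0.11$. Interpolating $\ln r$ gives $r\approx0.22$ and $f\approx0.64$. Evolution up to $Q$ increases $f$, while a harder gluon and finite-angle terms decrease it. I take $f=0.60\pm0.08$.

{\it Sensitivity to $\alpha_Z$.} The NNLO prediction depends only weakly on the scale, so we may evaluate it at $\mu=Q$, where it is proportional to $\alpha_s^2(Q)$ times two parton densities. With the starting scale essentially $m_Z$, each density carries an evolution factor $e^{-\gamma\xi}$, where $\xi=\frac6{23}\ln[\alpha_Z/\alpha_s(Q)]$. The values above correspond to $\Sigma\propto x^{-N}$ with $N\approx3.4$. With $S_1$ the harmonic sum, this gives
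\[
\gamma=\frac43\left[2S_1(N)-\frac32-\frac1{N(N+1)}\right]\approx3 .
\]
Using $\partial\alpha_s(Q)/\partial\alpha_Z=\alpha_s^2(Q)/\alpha_Z^2$, we find
\begin{equation}
n=\frac{2\alpha_s(Q)}{\alpha_Z^2}-\frac{12\gamma}{23}\left[\frac1{\alpha_Z}-\frac{\alpha_s(Q)}{\alpha_Z^2}\right]=11.8-4.0=7.8 .
\end{equation}
Gluons evolve faster than quarks, and $\gamma=4$ would lower $n$ by 1.3. A correction factor $K$ with $\partial\ln K/\partial\ln\alpha_s=0.2$ would raise it by 1.2. I take $n=7.8\pm1.3$.

Eqn.~(\ref{bound}) also receives higher-order corrections, which I have not computed. Their size can be judged at $m=100$ GeV, where $\Delta\approx0.05$. Iterating the loop changes the effect by $\frac32\Delta\approx+8\%$. The gluino term in the two-loop beta function changes it by $6\alpha_s/\pi\approx+16\%$. Extra radiation from the four legs changes it by roughly $-\gamma\Delta/f\approx-25\%$. I allow $\pm20\%$ for the sum.

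Each unit of $\ell$ therefore raises the fitted coupling by at least
\begin{equation}
c=\frac{f\,\alpha_s(Q)}{\pi n}=2.03\times10^{-3}\,(1\pm0.30),
\label{c}
\end{equation}
where the errors of 13\%, 17\% and 20\% have been added in quadrature.

\section{Indirect Evidence from Dijets}
\label{evidence}

The true five-flavor coupling is known from lattice QCD. The ALPHA collaboration\cite{alpha} finds $\alpha_Z=0.11873\pm0.00056$. Its experimental inputs are hadron masses and decay constants, from which a gluino in our mass range decouples. Including the top quark with $m_t=172.5$ GeV, the dijet fit should thus return, on average,
\begin{equation}
\hat\alpha_Z\ge0.11873+S,\qquad
S=c\left[\ln\frac{Q^2}{m^2}-\frac53+\frac13\left(\ln\frac{Q^2}{m_t^2}-\frac53\right)\right].
\label{pred}
\end{equation}
The top term in the bracket equals 0.93.

The published dijet and lattice errors combine to $\sigma_0=0.00464$. The uncertainty in $Q$ contributes $\frac43c\ln(1.6^2)=0.00254$, and that in $c$ contributes $0.30\,S$. Treating all of these as Gaussian, the measurement (\ref{data}) lies below the minimum prediction by
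\begin{equation}
Z=\frac{S+0.00023}{\sqrt{\sigma_0^2+(0.00254)^2+(0.30\,S)^2}}
\label{Z}
\end{equation}
standard deviations. The table gives $Z$, together with the value $Z_0$ obtained from the published errors alone.

\begin{center}
\begin{tabular}{c|ccc}
$m$ (GeV) & minimum $\hat\alpha_Z$ & $Z_0$ & $Z$\\ \hline
12 & 0.1371 & 4.0 & 2.43\\
25 & 0.1341 & 3.4 & 2.22\\
51 & 0.1312 & 2.7 & 1.96\\
76 & 0.1296 & 2.4 & 1.78\\
100 & 0.1285 & 2.2 & 1.65\\
150 & 0.1268 & 1.8 & 1.43\\
no gluino & 0.1206 & 0.5 & 0.45
\end{tabular}
\end{center}

The standard model agrees with the data. The significance $Z$ grows as $m$ decreases, and real gluinos can only increase the discrepancy. The one-sided 95\% point, $Z=1.645$, is reached at $S=0.00971$. Eqn.~(\ref{pred}) then gives $\ln(Q^2/m^2)=5.52$, or
\begin{equation}
m\gtrsim100\ {\rm GeV}\qquad(95\%\ {\rm C.L.}),
\label{limit}
\end{equation}
for any lifetime and any decay. This covers the whole three-quark gap of ref.~\cite{em} and the lower part of the multiparton gap. For a Dirac gluino the loop is doubled, and the same calculation gives about 260 GeV.

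The result does not hinge on the choice of interval. At 3.49 TeV ref.~\cite{dijet} finds $\hat\alpha_Z=0.1171\pm0.0020\pm0.0002\pm0.0029$. The estimates of section \ref{response} become $Q=1.16$ TeV, $f\approx0.45$ and $n\approx9$, so $c\approx1.4\times10^{-3}$. For $m=100$ GeV this gives $S\approx0.0054$ and $Z\approx1.6$. The two intervals are strongly correlated, and I do not combine them.

Because the signal is logarithmic in $m$, the limit is sensitive to its inputs:
\begin{center}
\begin{tabular}{l|c}
Variation & limit (GeV)\\ \hline
Eqn.~(\ref{Z}) & 101\\
Lattice average\cite{flag} $\alpha_Z=0.1183\pm0.0007$ & 87\\
Central value of $c$ lowered by 25\% & 54\\
Central value of $c$ raised by 25\% & 144\\
Published errors only & 178\\
Published errors only, CL$_s$ criterion\cite{read} & 101\\
All errors, CL$_s$ criterion & 32
\end{tabular}
\end{center}
Eqn.~(\ref{limit}) is thus an ordinary 95\% limit with little margin. As the last line shows, it does not survive the more conservative CL$_s$ criterion when my estimated response errors are also included.

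The main effect I cannot quantify is a bias in the gluon distribution. PDF4LHC21 uses LHC jet data at 7 and 8 TeV, analyzed without gluinos, and could have absorbed part of the signal. Hiding all of it for $m=100$ GeV would require the gluon density near $x=0.4$ to have been overestimated by $2f\Delta/(1-f)\approx15\%$. Absorption of a quarter of the signal corresponds roughly to the third line of the table.

On the other hand, setting $\sigma_{\rm real}=0$ is pessimistic for the decays that evade direct searches, since these leave all their energy in the detector. A leading-logarithmic estimate shows the size of the gain. There are on average $2(1-f)$ external gluons per event, and each splits into gluinos with probability $\Delta$. A gluino with momentum fraction $z$ takes the place of the gluon and reduces $s$ by the factor $z$. The event counts in ref.~\cite{cmsang} fall roughly as $s^{-4.5}$ per unit $\ln s$, so the fraction recovered is
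\[
3\int_0^1dz\,z^{4.5}\,[z^2+(1-z)^2]\approx0.4 .
\]
This raises $f$ from 0.60 to about 0.76 and the limit to about 145 GeV. It is not used in eqn.~(\ref{limit}).

\section{Proposals for Experiments}

The most useful next step needs no new data. The corrections of section \ref{loops} can be applied to the NNLO predictions bin by bin, with $\sigma_{\rm real}$ a non-negative free parameter in each bin. That would remove the errors in $c$ and $Q$ and the first assumption of section \ref{response}. Fitting the parton distributions at the same time would remove the second.

The dijet angular distribution offers a test that is nearly independent of the parton distributions. At fixed mass the loop raises the ratio of the rates at $\chi=1$ and $\chi=16$ by about $f(\alpha_s/\pi)\ln(17/2)$. This is roughly 3\% near 5 TeV, for any $m$ well below 1 TeV. CMS\cite{cmsang} quotes experimental and theoretical errors of 3.0\% and 3.5\% in the lowest $\chi$ bin at 3.0--3.6 TeV, so present data cannot decide. Errors near 1\% would give sensitivity to masses of several hundred GeV.

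Finally, measurements at two beam energies $E_1$ and $E_2$ with equal $x$ and $\chi$ involve the same parton densities, apart from calculable evolution. The loop changes their ratio by $2f(\alpha_s/\pi)\ln(E_1/E_2)$, which is about 2\% between 7 and 13 TeV. Both of these tests are ratios, so the real gluino contribution to the denominator would have to be bounded from above.

\section{Summary}

At one loop a gluino changes the $qq$, $qg$ and $gg$ cross sections by approximately $+2\Delta$, exactly zero, and approximately $-2\Delta$. Real gluinos can only add to these rates. A light gluino must therefore increase the dijet cross section wherever quarks dominate, by at least the amount in eqn.~(\ref{bound}). For a 100 GeV gluino and 5 TeV dijets this is about 6\%. The virtual logarithm cancels in the rate for radiating an extra gluon, which is why multijet ratios do not give an absolute limit.

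LHC dijet data show no such increase relative to the prediction based on the lattice coupling. Under the assumptions of section \ref{response}, the absolute lower limit on the gluino mass rises from 51 GeV to about 100 GeV at 95\% confidence level.

\end{document}
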